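# Statically Optimal Point Location in Every Planar Subdivision

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point location structure is *statically optimal* if, knowing nothing about the queries in advance, it serves every query sequence within a constant factor of the cost OPT of the best linear decision tree for that sequence. Such structures are known for triangulations (Iacono & Mulzer) and convex subdivisions (Cheng & Lau). For connected subdivisions, the best known bound has an extra $\log\log^* n$ term per query. For faces with holes, we know of no earlier result.

We give a deterministic linear-space structure for all planar subdivisions. Including construction, it takes $O(\mathrm{OPT}+n)$ time on connected subdivisions and $O(\mathrm{OPT}+n\log n)$ time on arbitrary ones. It is also competitive on every contiguous part of the sequence, up to a sublinear additive term, and no query takes more than $O(\log n)$ time.

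The structure adapts the doubly exponential weight buckets of lazy B-trees. Its main new ingredient is a way to guess, from two points of an unknown empty triangle, one of constantly many regions that cover the whole triangle.

## 1 Introduction

We present a self-adjusting point location structure that is statically optimal on every planar subdivision.

Planar point location asks for the face of a subdivision with $n$ edges that contains a query point. It can be solved in $O(\log n)$ time and linear space [18]. If the queries follow a known distribution, one can match the expected cost of the best linear decision tree up to a constant factor [1, 4, 11]. In one dimension the distribution need not be known, since splay trees compete with the best static tree on every access sequence [22]. Arya, Malamatos, Mount and Wong [2] asked whether the plane admits such self-adjusting structures.

Iacono and Mulzer [17] answered this for triangulations and left faces of unbounded size open. Large faces are harder because a decision tree need not respect any fixed triangulation. It may spend a single leaf on one long, thin, empty triangle that happens to receive most queries. An online structure must discover this triangle, although each new query may fall in a part of it that no earlier query has revealed. Cheng and Lau [8] overcame this for convex faces, and came within $O(\log\log^* n)$ per query for faces that are simple polygons.

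In this paper, we settle the question for all subdivisions.

### 1.1 The Linear Decision Tree Model

A *subdivision* $S$ is a plane straight-line graph with $n$ edges and no isolated vertices. Its *cells* are its vertices, open edges and open faces. A query asks for the cell containing a point. As in [8], $S$ is *connected* if its outer boundary and all its bounded faces are simple polygons. We assume no general position. Logarithms are binary.

A *linear decision tree* for $S$ branches on the sign ($<$, $=$, $>$) of an affine function of the query. All points reaching a leaf must lie in one cell. For a sequence $I$ of queries, let
$$\mathrm{OPT}(I)=\min_D\sum_{q\in I}\bigl(1+\mathrm{depth}_D(q)\bigr),$$
where $D$ ranges over all such trees.

Earlier papers use two-way tests and report only faces. If every edge separates two different faces, such a tree becomes one of ours by attaching any correct tree to each outcome "$=$". This leaves the depth of every query off the test lines unchanged.

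Our structure runs on a real RAM. It inspects the current query only through sign tests, but it may compute with earlier queries.

### 1.2 Buckets by Weight

Our starting point is the gap structure in the lazy B-trees of Rysgaard and Wild [21]. They order weighted, disjoint intervals from heavy to light and put $B^{2^j}$ of them in bucket $j$. Each bucket is an ordinary search structure. A search tries the buckets in turn and stops as soon as it recognizes the right interval. Search costs double from one bucket to the next, so the last bucket visited dominates, and heavy intervals are found quickly. A doubly exponential sequence of trees appears earlier in Iacono's working-set structure [15].

We keep this layout. In our setting, however, the right items are not given, the candidates overlap, and their weights have to be learned.

### 1.3 Related Work

Table 1 compares the online results.

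| | Subdivision | Total time | Extra time on a contiguous part |
|---|---|---|---|
| Iacono, Mulzer [17] | triangulation | $O(\mathrm{OPT}+n)$ | – |
| Cheng, Lau [8] | convex | $O(\mathrm{OPT}+n)$ | – |
| Cheng, Lau [8] | connected | $O(\mathrm{OPT}+n+\lvert\sigma\rvert\log\log^* n)$ | – |
| *This paper* | connected | $O(\mathrm{OPT}+n)$ | $O(n^\gamma)$, any $\gamma>0$ |
| *This paper* | arbitrary | $O(\mathrm{OPT}+n\log n)$ | $O(n^{0.93})$ |

*Table 1: Time for an online sequence $\sigma$, including construction. All structures use linear space.*

**Known distributions.** Optimal expected query time was achieved for faces of constant size [2, 16], then for connected subdivisions [11], and then for arbitrary ones [1, 4]. Cheng and Lau [9] also support updates in convex subdivisions. All of these need access to a fixed query distribution. From this line of work we take the comparison of decision tree leaves with empty triangles [11] and the use of partition trees on query points [1, 4].

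**Self-adjusting structures.** Iacono and Mulzer [17] periodically rebuild a small filter in front of a worst-case structure, as we do. The closest work to ours is that of Cheng and Lau [8], who use a hierarchy of filters. They rely on triangulations in which an empty triangle meets only polylogarithmically many pieces. For faces with holes, the corresponding known bound is $O(\sqrt n\log n)$ even for a segment [14]. Its logarithm is $\Theta(\log n)$, so it gives no speedup.

**Reweighting.** Our buckets double the weights of regions that would have caught a failed query, and then take an $\varepsilon$-net. This is an online use of the reweighting method of Clarkson [10] and of Brönnimann and Goodrich [5]. Its analysis resembles Littlestone's mistake bound [19].

### 1.4 Contribution

**Theorem 1 (Self-Adjusting Point Location).** *For every subdivision $S$ with $n$ edges there is a deterministic data structure of size $O(n)$ that answers*

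- *every query in worst-case $O(\log n)$ time, and*
- *every contiguous part $I$ of any query sequence in total time $O(\mathrm{OPT}(I)+n^\gamma)$.*

*For arbitrary $S$, we may take $\gamma=0.93$, and construction takes $O(n\log n)$ time. For connected $S$, we may take any constant $\gamma>0$, and construction takes $O(n)$ time. The hidden constants depend only on $\gamma$.*

Taking $I$ to be the whole sequence gives static optimality.

**Corollary 2 (Static Optimality).** *Including construction, any online sequence $\sigma$ is processed in $O(\mathrm{OPT}(\sigma)+n)$ time if $S$ is connected, and in $O(\mathrm{OPT}(\sigma)+n\log n)$ time in general.*

Theorem 1 says more than this, since the competing tree may change from one part of the sequence to the next. For connected subdivisions its additive term has the best possible form: it cannot be lowered to $n^{o(1)}$.

**Proposition 3.** *Let $S$ be a row of $n$ squares, and let $A\ge2$ be an integer. Suppose a deterministic structure inspects the current query only by sign tests and serves every sequence $I$ in at most $K\cdot(\mathrm{OPT}(I)+A)$ steps. Then $A=n^{\Omega(1/K)}$.*

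The main technical contribution is Theorem 5. Fix one point $p$ of an unknown empty triangle. We show that $p$ determines a cover of the triangle by $O(1)$ simple regions with the following property. From any second point $q$ of the triangle, we can compute in sublinear time a short list that includes a member of the cover containing $q$. The cover does not depend on $q$, so an adversary cannot keep revealing new parts of the triangle.

Our result has three limitations. The constants are large, the subdivision is static, and we do not expect the exponent $0.93$ to be optimal.

**Outline.** Section 2 builds a single bucket, assuming a guessing procedure, and Section 3 supplies that procedure. Section 4 combines them to prove Theorem 1. Section 5 lists open problems. Appendix A implements three geometric primitives, and Appendix B contains two standard tools.

## 2 The Bucket Structure: A Cache That Learns Its Contents

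Throughout, $\varepsilon\in(0,1)$ is a constant fixed in Section 4, and $z=\lceil n^\varepsilon\rceil\ge2$. We assume that $S$ includes an enclosing rectangle and that all queries lie strictly inside it. Section 4 removes this assumption.

A *tile* is an intersection of at most four open or closed halfplanes that lies within one cell of $S$. It is stored with the name of that cell. A *target* is a vertex, an edge, or an open triangle inside a face. Every target is a tile. Tiles are what we store, while targets describe the competing tree.

A *guessing procedure with constant $c$* maps two points $p,q$ to a list $\text{Guess}(p,q)$ of tiles, subject to the following condition.

> **(G)** For every target $\Delta$ and every $p\in\Delta$, there is a set $\mathcal C(\Delta,p)$ of at most $c$ tiles such that, for every $q\in\Delta$, the list $\text{Guess}(p,q)$ includes a tile of $\mathcal C(\Delta,p)$ that contains $q$.

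A bucket supports two operations.

- **Lookup$(q)$** returns the cell containing $q$ (a *hit*) or reports a *miss*.
- **Reset** returns the bucket to its initial state.

**Theorem 4 (Bucket Structure).** *There is an absolute constant $C$ for which the following holds. Suppose that a guessing procedure with constant $c$ returns $O(z^3)$ tiles in $O(z^3\tau)$ time, where $\tau\ge1$. Let $b$ be the smallest power of $4$ with $b\ge z^C\tau$. For each power of two $k$ with $2\le k\le z$, there is a bucket of capacity $k$ with these properties:*

- *It uses $O(b)$ space, Reset takes $O(1)$ time, and Lookup takes worst-case $O(\log k)$ time.*
- *Consider a sequence of at most $z^2b$ lookups after a reset, and any set of at most $k$ targets. If $u$ of the lookups lie outside all these targets, then the number of misses is at most $8u+O(bk\log n)$.*

### 2.1 Weights and Searching

Let $s=(8k)^6$, which is a power of $4$, and let $\rho=3cks$. The bucket keeps a set of points called *anchors* and a *pool* of tiles with positive integer weights. Both are initially empty. Let $W$ be the total weight of the pool. The *load* of a point is the total weight of the pool tiles containing it.

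Lookups do not search the pool itself. They search a subfamily of $O(\rho\log\rho)$ tiles, the *cover*, which satisfies the following invariant at the start of every round (defined below).

> **Invariant (Load).** Every point of load greater than $W/\rho$ lies in a tile of the cover.

Lemma 8 computes such a cover in time polynomial in $\rho$, the pool size and the bit length of the weights. We form the arrangement of the lines bounding the tiles of the cover. Each vertex, edge and face of the arrangement is labelled with a tile of the cover containing it, if there is one. Binary search over vertical slabs, and then within a slab, answers a lookup in $O(\log\rho)=O(\log k)$ sign tests. This search structure is built in $\rho^{O(1)}$ time and space.

### 2.2 Updating the Weights

A halfplane *cuts* a group of points if it contains some but not all of them.

A *round* consists of $2b$ consecutive misses. We store the first $b$ of them. During the other $b$, we carry out the following steps in the background.

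1. Split the stored misses into $s$ groups of size $b/s$, so that every halfplane cuts at most $s^{4/5}$ groups (Lemma 7). Pick one *representative* from each group, and add the representatives to the anchors.
2. Double the weight of each pool tile that contains at least one representative of this round.
3. Call $\text{Guess}(p,q)$ for every anchor $p$ and every representative $q$ of this round. Add each returned tile to the pool with weight $1$, unless the same set is already there.
4. Compute a new cover and its search structure.

The new cover replaces the old one at the end of the round.

**Time and space.** There are at most $z^2$ rounds, and $s=O(z^6)$. Hence there are at most $z^2s$ anchors and at most $z^4s^2$ calls to Guess in total. The pool size is therefore bounded by some $N=O(z^{19})$, and each weight has $O(z^2)$ bits.

Steps 2–4 thus take $z^{O(1)}\tau$ time, with an absolute constant in the exponent. We choose $C$ so that this is $O(b)$ and so that $b\ge s$. Step 1 takes $O(b\log k)$ time and $O(b)$ space. So $O(\log k)$ work per miss completes the round. Reset simply abandons the contents of the bucket's memory.

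### 2.3 Counting the Misses

Fix the targets, and let $R$ be the number of completed rounds. Call a round *good* if one of its representatives lies in a target, and *bad* otherwise. Let $g$ be the number of good rounds.

**Bad rounds.** Consider a target $\Delta$ in a bad round. A group with a point in $\Delta$ has its representative outside $\Delta$. It is therefore cut by one of the at most four halfplanes defining $\Delta$. So the number of stored misses in $\Delta$ is at most
$$4s^{4/5}\cdot\frac bs\le\frac{b}{2k}.$$
At least $b/2$ stored misses thus lie outside all targets, which gives
$$R-g\le 2u/b. \tag{1}$$

**Good rounds.** For each target $\Delta$ that ever contains a representative, let $p_\Delta$ be the first such representative. Call the tiles in the sets $\mathcal C(\Delta,p_\Delta)$ *designated*. There are at most $ck$ of them.

In a good round, some representative $q$ lies in a target $\Delta$, and $p_\Delta$ is an anchor after Step 1. By (G), Step 3 returns a designated tile containing $q$. That tile either enters the pool now or was doubled in Step 2. So if $g\ge1$, some designated tile ends with weight at least $2^{g/(ck)-1}$.

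On the other hand, each representative was a miss, so by (Load) its load before Step 2 is at most $W/\rho$. Step 2 therefore multiplies $W$ by at most $1+s/\rho=1+1/(3ck)$. Step 3 adds weight at most $N$ over all rounds together. Hence
$$2^{g/(ck)-1}\le N\Bigl(1+\frac1{3ck}\Bigr)^R\le N\cdot2^{R/(2ck)},$$
and so
$$g\le ck(1+\log N)+R/2. \tag{2}$$
This inequality also holds for $g=0$.

Adding (1) and (2) gives $R\le4u/b+2ck(1+\log N)$. There are fewer than $2b(R+1)$ misses, which is at most $8u+O(bk\log n)$. This completes the proof of Theorem 4. ∎

## 3 The Guessing Structure

**Theorem 5 (Guessing Structure).** *There is a deterministic guessing procedure with constant $c=O(\varepsilon^{-3})$ that returns $O(z^3)$ tiles in $O(z^3\tau)$ time, using a data structure of size $O(n)$. Here*

- *$\tau=n^{0.92}\log n$, after $O(n\log n)$ preprocessing, for arbitrary $S$;*
- *$\tau=\log n$, after $O(n)$ preprocessing, for connected $S$.*

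We first find the cell of $p$ with a worst-case point location structure. If it is a vertex or an edge, we return it. It is then the only target containing $p$, so (G) holds. Otherwise, if $q=p$, we return the tile $\{p\}$. From now on, $p$ lies in a bounded face and $q\ne p$.

### 3.1 The View from an Anchor

An empty triangle containing $p$ is entirely visible from $p$. We may therefore ignore everything that $p$ cannot see, and holes play no further role.

Put the origin at $p$. The two diagonals split the plane into four closed cones, and we work in one that contains $q$. By symmetry, let it be $\{(\xi,\eta):|\xi|\le\eta\}$. Give each point other than $p$ in the cone the coordinates
$$x=\xi/\eta\in[-1,1]\quad(\text{its \emph{direction}}),\qquad y=1/\eta .$$
This map is projective. Along a ray from $p$, nearer points have larger $y$. The line $\mu\xi+\nu\eta=1$ becomes the graph of the linear function $y=\mu x+\nu$.

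Let $H(x)$ be the first point on an edge or vertex of $S$ along the ray with direction $x$, and let $f(x)$ be its $y$-coordinate. Every point with $y>f(x)$ lies in the face of $p$. The union of the edges and vertices is closed, so $f$ is upper semicontinuous.

A *breakpoint sequence* is a sequence $-1=\theta_0\le\dots\le\theta_m=1$ with $m=O(n)$ such that $f$ is linear on every interval $(\theta_i,\theta_{i+1})$. For $a\le a'$, let $F_{a,a'}$ be the concave function on $[\theta_a,\theta_{a'}]$ given by the upper convex hull of the points $(\theta_j,f(\theta_j))$, $a\le j\le a'$. By semicontinuity, $F_{a,a'}\ge f$ on this interval.

We cannot afford to compute $f$. Instead we access it through three primitives.

- **Break$(i)$** returns $\theta_i$ and $m$.
- **Shoot$(x)$** returns $f(x)$.
- **Hull$(a,t,a')$**, for $a\le t\le a'$, returns the lines through the one or two edges of $F_{a,a'}$ whose closed range contains $\theta_t$. If $\theta_a=\theta_{a'}$, it returns the constant function $f(\theta_a)$.

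**Lemma 6.** *Within the space and preprocessing bounds of Theorem 5, each primitive takes $O(\tau)$ time, for a breakpoint sequence that depends only on $p$ and the cone.*

The proof is in Appendix A.

We use two kinds of tiles. For $\theta_i<\theta_{i+1}$, let
$$E_i=\{\theta_i<x<\theta_{i+1},\ y>f(x)\}.$$
Two calls to Shoot determine $f$ on this interval. For a line $\ell$ returned by $\text{Hull}(a,t,a')$, let
$$T(a,a',\ell)=\{p\}\cup\{\theta_a\le x\le\theta_{a'},\ y>\ell(x)\}.$$
Both sets lie in the face of $p$, the second because $\ell\ge F_{a,a'}\ge f$. In the original coordinates, the second is given by $\eta\ge0$, $\theta_a\eta\le\xi\le\theta_{a'}\eta$ and $\mu\xi+\nu\eta<1$. The first is given by three strict inequalities. So both are tiles.

### 3.2 Rounding Indices

As seen from $p$, one side of the unknown triangle is described by three indices: its two ends, and the place where it comes closest to the hull. We cannot try all indices. We therefore round them towards the query, in the manner of a constant-depth range decomposition [3].

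Let $L=\lfloor\log_z m\rfloor=O(1/\varepsilon)$. For an index $i$, let
$$\mathrm{Near}(i)=\bigl\{j\in\{0,\dots,m\}:\ z^h\text{ divides }j\text{ and }|j-i|<z^{h+1}\text{ for some }h\in\{0,\dots,L\}\bigr\}.$$
This set has at most $2z(L+1)$ elements.

For $j\ne i$, let $\langle j\rangle_i$ be $j$ rounded towards $i$ to a multiple of $z^h$, where $h=\lfloor\log_z|j-i|\rfloor$. Let $\langle i\rangle_i=i$. For $j\neq i$, rounding moves $j$ by less than $z^h\le|j-i|$. Hence:

- **(R1)** $\langle j\rangle_i\in\mathrm{Near}(i)$.
- **(R2)** $\langle j\rangle_i$ lies between $j$ and $i$, and it equals $i$ only if $j=i$.
- **(R3)** For fixed $j$, it takes at most $2(L+1)$ values as $i$ varies.

**Guess.** Let $q$ have coordinates $(x,y)$. By binary search, find the largest $i$ with $\theta_i\le x$. If $\theta_i<x$, output $E_i$. Then, for all $a\le t\le a'$ in $\mathrm{Near}(i)$ and each line $\ell$ returned by $\text{Hull}(a,t,a')$, output $T(a,a',\ell)$.

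This produces $O(z^3)$ tiles with $O(z^3+\log n)=O(z^3)$ primitive calls.

### 3.3 Covering the Target

It remains to prove (G) for an open triangle $\Delta$ inside a face and a point $p\in\Delta$.

Fix one of the four cones and one of the three sides of $\Delta$. The directions of the rays that leave $\Delta$ through this closed side form a closed interval $[\alpha,\beta]$, which we may assume is nonempty. Let the side have equation $y=\lambda(x)$. Since $\Delta$ lies in a face, $f\le\lambda$ on $[\alpha,\beta]$.

Consider a point $q=(x,y)$ of $\Delta$ that Guess handles in this cone, with $x\in[\alpha,\beta]$. It satisfies $y>\lambda(x)$. Every point of $\Delta\setminus\{p\}$ arises in this way for one of the twelve choices of cone and side. For each such $q$ we select an output tile containing $q$, and we count the tiles selected.

Let $a_*$ and $a'_*$ be the first and last indices whose breakpoints lie in $[\alpha,\beta]$.

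**Case 1: there is no such index, or $x\notin[\theta_{a_*},\theta_{a'_*}]$.** Then $x$ lies in the same interval $(\theta_i,\theta_{i+1})$ as $\alpha$ or as $\beta$. We select $E_i$, which contains $q$ because $y>\lambda(x)\ge f(x)$. At most two tiles arise in this case.

**Case 2: $\theta_{a_*}\le x\le\theta_{a'_*}$.** Then $a_*\le i\le a'_*$. Put $a=\langle a_*\rangle_i$ and $a'=\langle a'_*\rangle_i$.

By (R2), we have $\theta_a\le\theta_i\le x$. We also have $x\le\theta_{a'}$, because either $a'=a'_*=i$, or $a'>i$ and so $\theta_{a'}>x$. Moreover $[\theta_a,\theta_{a'}]\subseteq[\alpha,\beta]$. Writing $F=F_{a,a'}$, it follows that $\lambda-F$ is convex and nonnegative on $[\theta_a,\theta_{a'}]$.

The function $\lambda-F$ attains its minimum at a hull vertex. Let $t_*\in\{a,\dots,a'\}$ be the first index such that $\theta_{t_*}$ is a minimizer. This index depends on $q$ only through $a$ and $a'$. Put $t=\langle t_*\rangle_i$, so that $a\le t\le a'$.

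The direction $\theta_t$ lies between $\theta_{t_*}$ and $x$. Indeed, if $t_*\le i$, then $\theta_{t_*}\le\theta_t\le\theta_i\le x$. If $t_*>i$, then $t>i$ by (R2), and so $x<\theta_t\le\theta_{t_*}$.

We claim that some line $\ell$ returned by $\text{Hull}(a,t,a')$ has $\ell(x)\le\lambda(x)$.

- If $x=\theta_t$, every returned line has $\ell(x)=F(x)\le\lambda(x)$.
- Otherwise, let $\ell$ be the line of the hull edge that continues from $\theta_t$ towards $x$. Moving from $\theta_t$ towards $x$ leads away from a minimizer of the convex function $\lambda-F$, so this function does not decrease. The linear function $\lambda-\ell$ agrees with it along that edge. Thus $\lambda-\ell$ is nonnegative at $\theta_t$ and does not decrease towards $x$.

This proves the claim. Since $y>\lambda(x)\ge\ell(x)$, the tile $T(a,a',\ell)$ contains $q$. By (R1), Guess outputs it, and we select it.

By (R3), there are at most $2(L+1)$ values of each of $a$ and $a'$. Given these, there are at most $2(L+1)$ values of $t$, and then at most two lines.

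Let $\mathcal C(\Delta,p)$ consist of $\{p\}$ and all selected tiles. Its size is at most $1+12\bigl(2+16(L+1)^3\bigr)=O(\varepsilon^{-3})$. This completes the proof of Theorem 5. ∎

## 4 Self-Adjusting Point Location

We now combine Theorems 4 and 5 to prove Theorem 1. We may assume that $\gamma<1$ and that $n$ is larger than a constant.

**Framing.** Add to $S$ an axis-parallel rectangle that strictly encloses it. If $S$ is connected, also join a topmost and a bottommost vertex to the rectangle by vertical segments, so that all bounded faces are again simple polygons. Every new cell lies within an old cell.

A decision tree for the old subdivision extends to the new one with $O(1)$ further tests, against the axis-parallel lines through the endpoints of the new edges. So OPT grows by at most a constant factor. Queries not strictly inside the rectangle are answered by $O(1)$ tests and ignored from now on.

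**The structure.** We build Kirkpatrick's structure [18] as a backup. This takes $O(n\log n)$ time in general. For connected $S$ it takes $O(n)$ time, using Chazelle's triangulation algorithm [6].

Let $\varepsilon=0.01/(C+3)$ for arbitrary $S$, and $\varepsilon=\gamma/(C+3)$ for connected $S$. Put $M=z^2b$. In both cases,
$$M\log n=O(z^{C+2}\tau\log n)=O(n^\gamma).$$

For $j=0,\dots,J$, we keep a bucket of capacity $k_j=2^{2^j}$, where $J$ is the largest integer with $k_J\le z$. A query is looked up in buckets $0,1,2,\dots$ until one of them hits. If all of them miss, we use the backup. Every $M$ queries form an *epoch*, after which all buckets are reset.

The space is $O(n+b\log\log n)=O(n)$. A lookup in bucket $j$ costs $O(2^j)$, and the backup costs $O(\log n)=O(2^J)$. Apart from the $O(J)$ time for resetting once per epoch, a query therefore takes time
$$O\Bigl(1+\sum_{j\,:\ \text{bucket }j\text{ misses}}2^j\Bigr). \tag{3}$$
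In particular, every query takes $O(\log n)$ time.

**From trees to targets.** Fix a complete epoch and a linear decision tree $D$. We claim that, for every integer $d\ge0$, the epoch's queries of depth at most $d$ in $D$ are covered by at most $8^d$ targets.

There are at most $3^d$ leaves of depth at most $d$. The region of such a leaf lies in one cell and is defined by at most $d$ linear equations and strict inequalities. If the cell is a vertex or an edge, it is itself a target.

Otherwise, if a query reaches the leaf, the cell is a bounded face. Tighten each strict inequality to a weak one that the finitely many queries in the leaf still satisfy. This gives a compact convex polygon inside the open face. It is covered by at most $d$ closed, possibly degenerate, triangles inside the face. Each of them has positive distance from the boundary of the face, so it lies in an open triangle inside the face. The claim follows from $\max\{1,d\}\cdot3^d\le8^d$.

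**Cost of an epoch.** Let $u_j$ be the number of queries in the epoch whose depth in $D$ exceeds $2^j/3$. By the claim with $d=\lfloor2^j/3\rfloor$, all other queries are covered by at most $k_j$ targets. By Theorem 4, bucket $j$ therefore misses at most $8u_j+O(bz\log n)$ times. By (3), the epoch takes time
$$O\Bigl(M+\sum_{j=0}^J2^ju_j+bz\log^2n\Bigr).$$

The last term is $O(z^2b)=O(M)$. A query of depth $d$ contributes to the sum only for those $j$ with $2^j<3d$, so it contributes at most $6d$. The epoch has $M$ queries, and hence its total time is $O\bigl(\sum_q(1+\mathrm{depth}_D(q))\bigr)$.

**Cost of a contiguous part.** Let $D$ be optimal for $I$. The part $I$ consists of complete epochs and fewer than $2M$ other queries. The complete epochs cost $O(\mathrm{OPT}(I))$ in total. The other queries cost $O(M\log n)=O(n^\gamma)$. This completes the proofs of Theorem 1 and Corollary 2. ∎

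**The additive term.** To prove Proposition 3, consider the structure in any state. Its tests on the next query form a ternary tree in which the centres of the $n$ squares reach different leaves. So some centre needs at least $\log_3n$ tests. Choosing such a centre $A$ times in succession gives a sequence $I$ that takes at least $A\log_3n$ steps.

A tree designed for $I$ can search among the at most $2A$ vertical lines bounding the chosen squares, and then test the two horizontal lines. Thus $\mathrm{OPT}(I)=O(A\log A)$. It follows that $\log n=O(K\log A)$. ∎

## 5 Open Problems

For subdivisions with holes, the best exponent $\gamma$ in Theorem 1 is unknown. Better partitions should lower $0.93$. Our method, however, performs ray shooting in linear space, for which the known query times are around $\sqrt n$. Is some fixed positive exponent necessary?

Proposition 3 uses a sequence that keeps visiting new faces. It does not rule out an additive term of $O(\log n)$ for each leaf of the competing tree that is actually used. For connected subdivisions, one might even hope for a working-set bound with respect to all Steiner triangulations at once.

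It also remains open to support edge insertions and deletions in polylogarithmic time while staying statically optimal. Cheng and Lau [9] achieve the analogue of this for convex subdivisions and a known distribution.

## A The Geometric Primitives

This appendix proves Lemma 6.

### A.1 Arbitrary Subdivisions

Let $V$ be the multiset of the $2n$ edge endpoints, each linked to its edge. Choose a power of four $s_0=\Theta(n^{2/5})$. Pad $V$ with copies of a vertex so that $s_0$ divides $|V|$, and split $V$ into $s_0$ groups by Lemma 7. For each group, store a representative, its convex hull, and its points in lexicographic order.

Extreme-point queries on the hulls find the groups cut by a halfplane in $O(s_0\log n)$ time. These groups contain $O(n/s_0^{1/5})=O(n^{0.92})$ points in total.

Let $Q$ be an intersection of $O(1)$ halfplanes. A group cut by none of them lies entirely inside or entirely outside $Q$, as its representative does. So in $O(n^{0.92})$ time we can count $V\cap Q$. If $Q$ contains no representative, we can list $V\cap Q$ in the same time.

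**Break.** Let $\theta_1\le\dots\le\theta_{m-1}$ be the directions of the points of $V$ in the cone, with multiplicity. An open wedge between consecutive directions contains no vertex, so all its rays first hit the same edge. This is therefore a breakpoint sequence, and counting gives $m$.

To find $\theta_i$, sort the directions of the representatives in the cone together with $\pm1$. Binary search among them, counting the points with direction less than, and at most, the tested one. Either $\theta_i$ is one of these directions, or it lies strictly between two consecutive ones. In the second case, the open wedge between them contains no representative, so we list its points and select $\theta_i$. The time is $O(n^{0.92}\log n)$.

**Shoot.** During preprocessing, orient each edge and classify the edges by the pair of groups containing their tail and head. For each class, use linear programming to look for a line that strictly separates its tails from its heads. If one exists, sort the class along that line. This takes $O(n\log n)$ time overall.

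The order is the same, up to reversal, along every such line. Indeed, the affine functions that are negative on the tails and positive on the heads form a convex set. We can thus move one separating line continuously to another, and the crossing points of two edges never coincide during this motion.

Now let $\Lambda$ be the line through the query ray. Test directly every edge with an endpoint in a group that is cut by one of the two open halfplanes of $\Lambda$. Every other group lies in one open halfplane or on $\Lambda$.

- For each group on $\Lambda$, binary search finds its first vertex on the ray.
- For each class whose two groups lie on opposite sides, binary search finds its first crossing with the ray.

Any remaining edge either misses $\Lambda$ or has an endpoint on $\Lambda$. In the latter case, since $p$ is on no edge, it can first meet the ray only at such an endpoint. So the nearest point found is $H(x)$. The time is $O(n^{0.92}+s_0^2\log n)=O(n^{0.92})$.

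**Hull.** Assume $\theta_a<\theta_{a'}$, since otherwise Shoot suffices. Let $Z$ consist of $H(\theta_a)$, $H(\theta_{a'})$, and the points of $V$ in the closed wedge between these two directions. We view $Z$ in $(x,y)$-coordinates.

The upper hull of $Z$ is $F_{a,a'}$. In one direction, every point of $Z$ lies on or below a point $(\theta_j,f(\theta_j))$ with $a\le j\le a'$. In the other, each such point lies on a closed edge of $S$. The part of that edge within the wedge has each of its ends at a vertex or on a bounding ray, and hence on or below a point of $Z$.

We find the hull edge immediately to the right of $\theta_t$, if there is one; the left is symmetric. We use a deterministic form of Clarkson's method [10]. Start with the subset of $Z$ that consists of $H(\theta_a)$, $H(\theta_{a'})$, the representatives in the wedge, and all wedge points of groups cut by the halfplanes defining the wedge. Every other point of $Z$ belongs to a group whose representative is in this subset.

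Compute the line $\ell$ of the desired edge for the current subset. A point of $Z$ strictly above $\ell$ is not in the subset, and the representative of its group is not above $\ell$. So this group is cut by the open halfplane that corresponds to $y>\ell(x)$. We can thus list all such points in $O(n^{0.92})$ time. If there are none, $\ell$ is the answer. Otherwise we add them to the subset and repeat.

Each unsuccessful iteration adds an endpoint of the true edge. For suppose both endpoints lie on or below $\ell$. Then $F_{a,a'}\le\ell$ just to the right of $\theta_t$. The hull of the subset equals $\ell$ there and is at most $F_{a,a'}$. So $\ell$ is the line of the true edge, and no point lies above it. Three iterations therefore suffice, and the time is $O(n^{0.92}\log n)$.

### A.2 Connected Subdivisions

We use the following known results. After linear-time triangulation [6], a simple polygon can be preprocessed in linear time and space for

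- ray shooting in $O(\log n)$ time [14], and
- computing, in $O(\log n)$ time, an implicit shortest path between two query points [13], on which a binary search for a vertex or edge takes $O(\log n)$ time [23, Lemma 2].

We apply them to every bounded face, in $O(n)$ total time, and store the vertices of each face in an array. This gives **Shoot** directly. Let $P$ be the face of $p$. Recall that shortest paths in a simple polygon are unique, and that a locally shortest path is shortest.

**Break.** The segments from $p$ to $v_0=H(-1)$ and $v_m=H(1)$ split $P$ into two polygons. Consider the one into which the cone opens. Let $v_1,\dots,v_{m-1}$ be the vertices of $P$ strictly between $v_0$ and $v_m$ along its boundary arc. Every point $H(x)$ lies on this arc. Define $\theta_i$ as the direction of the first edge of the shortest path from $p$ to $v_i$. It is found in $O(\log n)$ time.

By uniqueness, a shortest path from $p$ that meets a segment $pH(x)$ in a second point starts along that segment. Suppose $v_i$ comes after $H(x)$ on the arc. The path to $v_i$ then starts along $pH(x)$, starts along $pH(1)$, or stays in the polygon that these two segments cut off. In each case $\theta_i\in[x,1]$. Symmetrically, $\theta_i\in[-1,x]$ if $v_i$ comes before $H(x)$. If $v_i=H(x)$, then $\theta_i=x$. Taking $x=-1$ shows that all $\theta_i$ lie in $[-1,1]$.

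If $\theta_{i+1}<x<\theta_i$ for some $x$, then $H(x)$ would come after $v_{i+1}$ and before $v_i$, which is impossible. So the sequence is sorted. If $\theta_i<x<\theta_{i+1}$, then $H(x)$ lies strictly between $v_i$ and $v_{i+1}$, so $f$ is linear on this interval. Hence we have a breakpoint sequence.

**Hull.** In the original coordinates, the graph of $F_{a,a'}$ is a polygonal path from $H(\theta_a)$ to $H(\theta_{a'})$. It lies in the closure of $P$, because $F_{a,a'}\ge f$. It bends only at boundary points $H(\theta_j)$. At each bend, the angle greater than $\pi$ faces $p$, and near the bend its interior lies inside $P$. The exterior of $P$ therefore occupies part of the smaller angle, so the path cannot be shortened there.

The path is thus the shortest path between its ends. Directions increase along it, so binary search finds its edges at $\theta_t$ in $O(\log n)$ time.

This completes the proof of Lemma 6. ∎

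## B Supporting Lemmas

The first lemma is Willard's partition [24].

**Lemma 7 (Partition).** *Let $s=4^h$ divide $b$. A multiset of $b$ points can be split into $s$ groups of size $b/s$, in $O(b\log s)$ time and $O(b)$ space, so that every open or closed halfplane cuts at most $s^{4/5}$ groups.*

*Proof.* Perturb the points symbolically into general position [12]. Halve them by a vertical line. Then halve both halves by one further line, which takes linear time [20]. Recurse in the four quadrants to depth $h$.

Given a halfplane, shift its boundary slightly so that it passes through no input point and the same points lie inside. The symbolic perturbation then does not change which points it contains. A line meets at most three of the four open quadrants. So the halfplane cuts at most three children of each node, and it cuts a child only if it cuts the parent. It therefore cuts at most $3^h\le s^{4/5}$ groups, since $3^5<4^4$. ∎

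**Lemma 8 (Cover).** *Let $N$ tiles have positive integer weights of total $W$, and let $\rho\ge2$. In time polynomial in $N$, $\rho$ and $\log W$, we can deterministically choose $O(\rho\log\rho)$ of the tiles that together contain every point of load greater than $W/\rho$.*

*Proof.* We use the deterministic $\varepsilon$-net theorem [7]. It applies to a set system on a finite set $X$ whose distinct traces on any $Y\subseteq X$ number $O(|Y|^d)$ and can be listed in $O(|Y|^{d+1})$ time, for a constant $d$. For $r\ge2$, it finds in time $|X|\,r^{O(1)}$ a subset of size $O(r\log r)$ that meets every set with more than $|X|/r$ elements.

Let $X$ contain $\lceil Nw/W\rceil$ copies of each tile of weight $w$, so that $|X|\le2N$. For each point of the plane, form the set of copies that contain it. The traces on $Y$ can be read off the arrangement of at most $4|Y|$ lines, so the theorem applies with $d=2$. A point of load greater than $W/\rho$ lies in more than $N/\rho\ge|X|/(2\rho)$ copies. Taking $r=2\rho$ proves the lemma. ∎
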